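\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}

\title{Rounding Unsplittable Flows with Error Logarithmic in the Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A central open question on single-source unsplittable flows is whether a fractional
flow in an acyclic network can be made unsplittable, at no extra cost, while the
load of each arc changes by $O(D)$, where $D$ is the largest demand. This is known
for planar networks. We give a deterministic polynomial time algorithm with error
$O(D\log(g+2))$ for networks embedded in a surface of Euler genus $g$, orientable
or not. The bound is independent of the size of the network and the number of
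terminals. The main step is a partial rounding theorem whose error does not depend
on the surface at all: all but $8g$ terminals can be given single paths while no
load changes by more than $2D$. Whether an absolute constant suffices for a full
rounding in every network remains open.
\end{abstract}

\section{Introduction}
In the single-source unsplittable flow problem~\cite{K96}, a source must serve a set
of terminals, each along one path. The natural relaxation is an ordinary network
flow, and one would like to round it without disturbing the arc loads much. If all
demands are equal, flow integrality does this with error below one demand. With
arbitrary demands much less is known.

Let $D$ be the largest demand. Dinitz, Garg and Goemans~\cite{DGG99} showed how to
round so that no load goes up by more than $D$. Goemans conjectured that this can be
done without raising the cost, and Morell and Skutella~\cite{MS22} conjectured that
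in an acyclic network one can also keep every load from going down by more than $D$.
With the constant $1$, both statements were refuted this year, by Rybin
(see~\cite{GXLL26}) and by B\'erczi, Liu, Reis and Tarnawski~\cite{BLRT26}. With
error $O(D)$, both are open.

\paragraph{Our Results:} We obtain the cost guarantee together with both load
bounds, with error $O(D\log(g+2))$ in networks of Euler genus $g$. In particular the
error is $O(D)$ on each fixed surface, and $O(D\log\log n)$ in $n$-vertex networks
of polylogarithmic genus. This falls short of the two conjectures for arbitrary
networks, and we do not know whether any dependence on $g$ is necessary.

The precise statements are in \S\ref{sec:results}. We first fix notation and review
the known rounding methods.

\subsection{Preliminaries}
An instance consists of a digraph $G=(V,A)$, a source $s$, and terminals
$t_1,\dots,t_k$ with demands $0<d_i\le D$. Several terminals may sit at one vertex
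$v\ne s$, and $d(v)$ is their total demand. A \emph{flow} is a vector
$x\in\mathbb R_{\ge0}^A$ with $x(\delta^-(v))-x(\delta^+(v))=d(v)$ for all $v\neq s$.
A \emph{routing} gives each terminal $i$ a list of $s$--$t_i$ paths with positive
weights adding up to $d_i$. Its \emph{load} $y_a$ is the total weight of the paths
through arc $a$. A terminal is \emph{split} if it has more than one path, and a
routing is \emph{unsplittable} if no terminal is split. The \emph{error} of a
routing with respect to $x$ is $\|y-x\|_\infty$. All input numbers are rational.

A closed connected surface has \emph{Euler genus} $g$ if its Euler characteristic is
$2-g$. Our algorithms take an embedding as part of the input, given by a signed
rotation system~\cite{MT01}.

\paragraph{Alternating Cycles:} The first method moves terminals toward the source,
and cancels flow around carefully chosen cycles whenever they get stuck.

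\begin{theorem}[\cite{DGG99}]\label{thm:dgg}
For every flow $x$ there is an unsplittable routing with $y_a\le x_a+D$ for all $a$.
\end{theorem}

This gives no control on the cost or on how far a load can drop. In acyclic networks
the opposite bound $y_a\ge x_a-D$ can be met by a different routing~\cite{MS22}.
Skutella~\cite{S02} preserves nonnegative costs with $y_a\le 2x_a+D$. Very recently,
cost preservation and error $D$ were obtained in all acyclic networks when every
terminal is allowed two paths~\cite{Two26}.

\paragraph{Non-crossing Paths:} Traub, Vargas Koch and Zenklusen decompose a planar
flow into paths that do not cross. Selecting one path per terminal then becomes a
one-dimensional discrepancy problem, which they solve greedily.

\begin{theorem}[\cite{TVZ24}]\label{thm:tvz}
In an acyclic planar network, every flow can be rounded to an unsplittable routing
with error at most $D$, and to one of no larger cost with error at most $2D$.
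\end{theorem}

This is the closest earlier work; stronger guarantees hold for series-parallel
digraphs~\cite{ASW25}. To our recollection, a later version of~\cite{TVZ24}, which
we could not consult, also gives a genus-dependent bound. We therefore do not claim
that the existence of \emph{some} bound $f(g)D$ is new. Our contribution is the
logarithmic dependence, and the genus-free error in Theorem~\ref{thm:surface}.

\paragraph{Limits of the planar method:} Two things break on a surface. The paths no
longer form one non-interleaving family, and the error on an arc is no longer the
discrepancy of a single interval of paths. One can cut the instance into planar
parts and round them separately. But a single arc can be shared by all the parts, so
the errors add up and the resulting bound is polynomial in $g$.

\subsection{Our Results and techniques}\label{sec:results}
Let $\alpha(g):=9\lceil\log_2(g+1)\rceil+15$.

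\begin{theorem}\label{thm:main}
Let $G$ be acyclic and embedded in a surface of Euler genus $g$, and let $x$ be a
flow. In deterministic polynomial time one can find
\begin{enumerate}
\item[(i)] an unsplittable routing with $\|y-x\|_\infty\le\alpha(g)D$;
\item[(ii)] for any given $c\in\mathbb Q^A$, an unsplittable routing with
$\|y-x\|_\infty\le2\alpha(g)D$ and $\langle c,y\rangle\le\langle c,x\rangle$.
\end{enumerate}
\end{theorem}

\noindent{\em Remarks:} 1) The running time is polynomial even when $g$ is part of
the input. 2) The costs may have either sign. 3) The routing in (i) uses only arcs
in the support of $x$.

\medskip
The theorem follows from two partial rounding results. The first one removes the
dependence on the number of terminals in a single step.

\begin{theorem}\label{thm:surface}
In the setting of Theorem~\ref{thm:main}, one can find in polynomial time a routing
inside the support of $x$ that has error at most $2D$ and at most $8g$ split
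terminals.
\end{theorem}

The second one needs no embedding, and is used on the terminals that are left.

\begin{theorem}\label{thm:general}
Let $x$ be a flow in an acyclic network with total demand $W$. One can find in
polynomial time a routing inside the support of $x$ that has error at most $9D$ and
at most $W/(4D)+1$ split terminals.
\end{theorem}

\noindent{\bf Applications:} In \S\ref{sec:app} we deduce that $x$ is a convex
combination of unsplittable routings with error $O(D\log(g+2))$. We also obtain
routings of at most the optimal cost in capacitated networks, which may have
directed cycles, and results for networks with several sources.

\medskip
\noindent{\bf Overview of techniques:} As in~\cite{TVZ24}, we start from a
non-crossing path decomposition. The paths cut the surface into regions, and we
change path weights only by sending flow around region boundaries. However many
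paths share an arc, their changes then telescope to two terms. So it is enough to
keep the amount sent around each region bounded.

By Euler's formula, the incidence graph of terminals and regions is a tree plus at
most $g$ edges. Its tree-like parts are rounded greedily; for $g=0$ this is
essentially the argument of~\cite{TVZ24}. What remains is a set of $O(g)$ long
threads. Each is rounded subject to one exact equation, by the floating variable
method of Beck and Fiala~\cite{BF81} and B\'ar\'any and Grinberg~\cite{BG81}. Thus
a thread costs one split terminal, and the errors of different threads do not add
up.

For Theorem~\ref{thm:general} we write the flow as a thin part plus a part whose
demands are multiples of $4D$. The second part is rounded by flow integrality. The
thin part is rounded by a variant of the alternating cycles of~\cite{DGG99} that
keeps the interface between the two parts exact. Costs are handled at the end by the
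reduction of Swamy, Traub, Vargas Koch and Zenklusen~\cite{STVZ26}.

\section{Partial Rounding on a Surface}\label{sec:surface}
This section proves Theorem~\ref{thm:surface}.

Delete the arcs with $x_a=0$ and any isolated vertices. As $G$ is acyclic, every
remaining vertex is reachable from $s$, and no arc enters $s$. Move each terminal to
a new leaf of its own, attached by an arc of flow $d_i$. The network is still
embedded in the given surface $\Sigma$. Thicken the drawing so that vertices become
discs and arcs become strips.

By Fact~\ref{fact:paths} in the appendix, there is a routing with load $x$ whose
paths can be drawn as curves that run lengthwise through the strips of their arcs
and meet only at their endpoints. Let $w(P)>0$ be the weight of path $P$. The curves
form a connected graph $H$ on the vertices $s,t_1,\dots,t_k$. A \emph{region} is a
component of $\Sigma\setminus H$. A region is \emph{good} if it is an open disc, and
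\emph{bad} otherwise. By Fact~\ref{fact:euler}, at most $g$ regions are bad.

\paragraph{Potentials.} Orient each good region arbitrarily. A \emph{potential}
assigns a real number $\psi(R)$ to every region, with $\psi(R)=0$ if $R$ is bad. It
defines new weights $w'$ by sending $\psi(R)$ units around the boundary of each good
region $R$. That is, each of the two sides of a curve $P$ lies in a region $R$, and
contributes $+\psi(R)$ or $-\psi(R)$ to $w'(P)-w(P)$, according to whether the
orientation of $R$ runs along that side in the direction of $P$ or against it.

We use the following local description. Let $U$ be a strip or the disc of a
terminal, with a fixed orientation. A component $c$ of $U\setminus H$ lies in some
region $R$. Put $\eps(c)=-1$ if $R$ is good and its orientation on $c$ differs from
that of $U$, and $\eps(c)=1$ otherwise. Let $\phi(c):=\eps(c)\psi(R)$. If $c$ and
$c'$ are the components to the left and right of a curve $P$ in $U$, then
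\begin{equation}\label{eq:local}
w'(P)=w(P)+\phi(c)-\phi(c').
\end{equation}
This uses only local orientations, so $\Sigma$ need not be orientable.

The components in the disc of a terminal are its \emph{corners}. Number the paths
$P_1,\dots,P_r$ and the corners $c_0,c_1,\dots,c_r=c_0$ cyclically, with $c_j$ to
the left of $P_j$ and $c_{j-1}$ to its right. Then
\begin{equation}\label{eq:corner}
w'(P_j)=w(P_j)+\phi(c_j)-\phi(c_{j-1}).
\end{equation}
So the weights of each terminal still add up to its demand. For corners $a,b$ of one
terminal, let $[a,b]$ be the set of paths met on going from $a$ to $b$ in this
cyclic order. If $a=b$, this set consists of all paths of the terminal.
By~\eqref{eq:corner},
\begin{equation}\label{eq:group}
w'([a,b])=w([a,b])+\phi(b)-\phi(a).
\end{equation}

\paragraph{The incidence graph.} Let $B$ be the bipartite multigraph whose nodes are
the terminals and the regions, with one edge for each corner, joining its terminal
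to its region. We show in Claim~\ref{cl:count} that $B$ is connected.

Mark all bad regions; if there are none, mark one arbitrary region. Repeatedly
delete unmarked nodes of degree one, and call what is left the \emph{core}. The
deleted nodes form trees hanging from the core, so each of them has a parent, to
which it is joined by a single edge. An \emph{anchor} is a core node that is marked
or has degree at least three in the core. All other core nodes have degree two in
the core. Hence the edges of the core split into \emph{threads}: paths, possibly
closed, whose ends are anchors and whose inner nodes are not.

\medskip
\noindent{\bf The Algorithm:}
\begin{enumerate}
\item\label{st:zero} Set $\psi=0$ on every anchor region, and on every region
adjacent in $B$ to an anchor terminal.

\item\label{st:thread} Take each thread, and drop those of its ends that are
terminals. What remains has the form $R_0,\tau_1,R_1,\dots,\tau_q,R_q$ with
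$q\ge0$, where Step~\ref{st:zero} has set $\psi(R_0)=\psi(R_q)=0$. Let $a_j$ and
$b_j$ be the corners that join the terminal $\tau_j$ to $R_{j-1}$ and $R_j$ on the
thread. Choose $\psi(R_1),\dots,\psi(R_{q-1})$ by Claim~\ref{cl:thread}.

\item\label{st:sides} For each such $\tau_j$, apply Claim~\ref{cl:fill} to
$[a_j,b_j]$ and to $[b_j,a_j]$. This sets $\psi$ on the children of $\tau_j$.

\item\label{st:tree} Go through the terminals outside the core, in order of
increasing distance from it. If $a$ is the corner that joins the terminal to its
parent, apply Claim~\ref{cl:fill} to $[a,a]$. This sets $\psi$ on its children.

\item Output the paths with $w'(P)>0$, with weights $w'$.
\end{enumerate}

\paragraph{Running Time.} The curves, the regions and the signs $\eps$ are computed
as described in the appendix. The graph $B$ has one edge per path. The remaining
work consists of polynomially many additions and comparisons.

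\medskip
\noindent{\bf Analysis.} Everything rests on the following lemma.

\begin{lemma}\label{lem:potential}
The algorithm defines a potential with $|\psi(R)|\le D$ for every region. All
weights $w'$ are nonnegative, and at most $8g$ terminals have more than one path of
positive weight.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:surface} from Lemma~\ref{lem:potential}]
By~\eqref{eq:corner} and the lemma, the output is a routing with at most $8g$ split
terminals. Fix an arc $a$. The curves through its strip run side by side in the same
direction. Call them $Q_1,\dots,Q_r$ from right to left, and let $e_0,\dots,e_r$ be
the components into which they cut the strip. By~\eqref{eq:local},
\[
|y_a-x_a|=\Big|\sum_{j=1}^r\big(\phi(e_j)-\phi(e_{j-1})\big)\Big|
=|\phi(e_r)-\phi(e_0)|\le 2D. \qedhere
\]
\end{proof}

We turn to Lemma~\ref{lem:potential}, starting with the size of the core.

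\begin{claim}\label{cl:count}
The graph $B$ is connected. There are at most $3g$ anchor terminals and at most $5g$
threads.
\end{claim}
\begin{proof}
The surface stays connected when the vertices of $H$ are removed. So we can get from
any region to any other by crossing curves. The regions on the two sides of a curve
are both adjacent in $B$ to the terminal of that curve, and every terminal has a
corner. Thus $B$ is connected.

Let $p$ be the number of paths and $f$ the number of regions. Then $B$ has $p$ edges
and $k+f$ nodes. Fact~\ref{fact:euler} gives $(k+1)-p+f\ge2-g$, so the cycle rank of
$B$ is
\[
\gamma:=p-(k+f)+1\le g .
\]
Deleting leaves does not change the cycle rank, so the core is connected and has
cycle rank $\gamma$.

If the core is a single node, then that node is a marked region and we are done.
Otherwise every core node has positive degree, and
$\sum_u(\deg(u)-2)=2\gamma-2$, with the sum and the degrees taken in the core. At
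most $g+1$ nodes are marked, and only marked nodes can have degree one. Hence at
most $(2g-2)+(g+1)=3g-1$ nodes have degree three or more. These include all anchor
terminals, and there are at most $4g$ anchors in total. The threads are the edges of
a connected multigraph on the anchors that has cycle rank $\gamma$. So their number
is at most $4g-1+\gamma\le5g$.
\end{proof}

The next claim decides, for all but one terminal of a thread, on which side of the
thread its path will lie.

\begin{claim}\label{cl:thread}
In Step~\ref{st:thread}, let $D_j\le D$ be the demand of $\tau_j$. One can choose
$\psi(R_1),\dots,\psi(R_{q-1})$ in $[-D,D]$ so that $w'([a_j,b_j])\in[0,D_j]$ for
all $j$, and $w'([a_j,b_j])\in\{0,D_j\}$ for all but at most one $j$.
\end{claim}
\begin{proof}
Let $X_j=w([a_j,b_j])$. Define signs by $\eta_0=1$,
$\sigma_j=\eta_{j-1}\eps(a_j)$ and $\eta_j=\sigma_j\eps(b_j)$. We construct numbers
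$Y_j\in[0,D_j]$, and call $Y_j$ \emph{floating} if $0<Y_j<D_j$.

In stage $j=1,\dots,q$, introduce $Y_j:=X_j$. If two variables are now floating,
change these two, keeping $\sum_{l\le j}\sigma_lY_l$ fixed, until one of them
reaches an end of its range. After stage $j$, at most one variable is floating and
the sum
\[
S_j:=\sum_{l\le j}\sigma_l(Y_l-X_l)
\]
is zero. Among $Y_1,\dots,Y_j$, only that floating variable can change later. So the
final values satisfy $|S_j|\le D$ for all $j$, and $S_0=S_q=0$.

Set $\psi(R_j):=\eta_jS_j$, which agrees with $\psi(R_0)=\psi(R_q)=0$. Then
$\phi(a_j)=\sigma_jS_{j-1}$ and $\phi(b_j)=\sigma_jS_j$. By~\eqref{eq:group},
$w'([a_j,b_j])=X_j+\sigma_j(S_j-S_{j-1})=Y_j$.
\end{proof}

The last claim selects a path within a side, without enlarging the range of the
potential.

\begin{claim}\label{cl:fill}
Let $a,b$ be corners of one terminal with $\phi(a),\phi(b)\in[-D,D]$, and suppose
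that $Y:=w([a,b])+\phi(b)-\phi(a)$ lies in $[0,D]$. One can give the corners
strictly between $a$ and $b$ values $\phi\in[-D,D]$ such that
in~\eqref{eq:corner} one path of $[a,b]$ gets weight $Y$ and the others get weight
$0$.
\end{claim}
\begin{proof}
Renumber so that $[a,b]=\{P_1,\dots,P_r\}$, $c_0=a$ and $c_r=b$. Let
$u_j=\phi(a)-\sum_{l\le j}w(P_l)$, which decreases with $j$. Let $h$ be the least
index with $u_h<-D$, or $h=r$ if there is no such index. Note that $h\ge1$. Set
\[
\phi(c_j)=u_j\quad\text{for }j<h,\qquad\qquad \phi(c_j)=u_j+Y\quad\text{for }j\ge h .
\]
This agrees with the given values at $j=0$ and $j=r$. By~\eqref{eq:corner},
$w'(P_h)=Y$ and the other weights are zero.

For $j<h$ we have $-D\le u_j\le\phi(a)\le D$. If $h=r$, there is nothing more to
check. If $h<r$, then $u_h<-D$, and for $j\ge h$ we have
$-D\le\phi(b)\le u_j+Y\le u_h+Y<0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:potential}]
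We first check that each region receives one value. Bad regions are anchors, so they
receive $0$. A core region that is not set in Step~\ref{st:zero} is one of the
regions $R_1,\dots,R_{q-1}$ of exactly one thread. Conversely, such a region is not
set in Step~\ref{st:zero}, since neither it nor its two neighbours in the core are
anchors.

A region outside the core is good, and all its neighbours other than its parent lie
outside the core. If its parent is an anchor, it is set in Step~\ref{st:zero}.
Otherwise it is set when its parent is processed in Step~\ref{st:sides}
or~\ref{st:tree}. In these two steps the corners filled in by Claim~\ref{cl:fill}
lead to distinct children. So any values of $\phi$ on them are realized by putting
$\psi=\eps(c)\phi(c)$ on the child at corner $c$.

The condition $Y\in[0,D]$ of Claim~\ref{cl:fill} holds in Step~\ref{st:sides}, where
$Y$ is $Y_j$ or $D_j-Y_j$, and in Step~\ref{st:tree}, where $Y$ is the demand of the
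terminal. By induction over the steps, all values of $\psi$ lie in $[-D,D]$.

An anchor terminal has $\phi=0$ at all corners, so its weights are unchanged. All
other weights are nonnegative by Claim~\ref{cl:fill}. A terminal outside the core
ends with one path, and so does each $\tau_j$ with $Y_j\in\{0,D_j\}$. This leaves
the anchor terminals and at most one terminal per thread. By Claim~\ref{cl:count},
these are at most $8g$ terminals.
\end{proof}

\section{Partial Rounding in Arbitrary Networks}\label{sec:general}
This section proves Theorem~\ref{thm:general}. Restrict $G$ to the support of $x$,
and let $Q=4D$.

We first peel off a thin part $\rho$ of the flow. Visit the vertices $v\neq s$ in
reverse topological order. When $v$ is visited, $\rho$ is already defined on
$\delta^+(v)$, with $0\le\rho\le x$ there. Put
\[
N(v)=d(v)+\rho(\delta^+(v)),\qquad b(v)=Q\lfloor N(v)/Q\rfloor .
\]
Since $N(v)\le x(\delta^-(v))$, we can choose $0\le\rho\le x$ on $\delta^-(v)$ so
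that
\begin{equation}\label{eq:thin}
\rho(\delta^-(v))=N(v)-b(v)<Q .
\end{equation}
The vector $x-\rho$ is nonnegative and has net inflow $b(v)$ at each $v\ne s$. By
flow integrality, there is a vector $z\ge0$ with the same net inflows whose entries
are multiples of $Q$, such that
\begin{equation}\label{eq:z}
\|z-(x-\rho)\|_\infty\le Q .
\end{equation}
Decompose $z$ into paths from $s$ of weight $Q$, which we call \emph{trunks}. Each
trunk places a \emph{supply} of size $Q$ at its last vertex, so the supplies at
$v\ne s$ add up to $b(v)$. Add one more supply of size $\rho(\delta^+(s))$ at $s$,
whose trunk is the trivial path. The supplies add up to $W$, so there are at most
$W/Q+1$ of them.

It remains to connect the terminals to the supplies. We maintain a residual vector
$r$, initially $\rho$, and for each terminal a list of \emph{pieces}. A piece is a
path that ends at the terminal and has a positive amount. The amounts of the pieces
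of terminal $i$ always add up to $d_i$. A piece is \emph{open} until it is attached
to a supply. Initially each terminal has one open piece, the trivial path at $t_i$.
We maintain, at every vertex $v$,
\begin{equation}\label{eq:cons}
(\text{supply left at }v)+r(\delta^-(v))
=r(\delta^+(v))+(\text{amount of open pieces starting at }v).
\end{equation}

To \emph{extend} an open piece that starts at $v$, we draw its amount from the
supplies at $v$, exhausting each before using the next. If they run out, we draw the
rest from $r$ on the arcs entering $v$. This is possible by~\eqref{eq:cons}. The
piece is replaced by one attached piece for each supply used, and by one open piece,
prolonged backwards by that arc, for each arc used. This preserves~\eqref{eq:cons}.

\medskip
\noindent{\bf The Algorithm:} While there is an open piece, apply the first rule
that fits.
\begin{enumerate}
\item[(R1)] If some terminal has exactly one open piece, extend that piece.
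\item[(R2)] If some vertex $v$ has $r(\delta^+(v))=0$ and exactly one open piece
starts at $v$, extend that piece.
\item[(R3)] Form a directed multigraph $J$ with a node for each vertex and a
separate node for each terminal. Its edges are the arcs with $r_a>0$, and the open
pieces, each directed from its first vertex to its terminal. Take the cycle given by
Claim~\ref{cl:cycle}. Decrease the values on its forward edges and increase those on
its backward edges, at equal rates, until some value is zero. Discard pieces of
amount zero.
\end{enumerate}
At the end, prefix each piece with the trunk of its supply. As $G$ is acyclic, this
gives paths, and these form the output routing.

\begin{claim}\label{cl:cycle}
If there is an open piece and neither (R1) nor (R2) applies, then one can find a
cycle in the underlying undirected multigraph of $J$ that has a forward edge and
whose backward edges are all pieces.
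\end{claim}
\begin{proof}
Start at a terminal that has an open piece, and walk as follows. Leave a terminal
backwards along a piece, and leave a vertex forwards along any edge, but never use
the edge of arrival. At a terminal this is possible because (R1) does not apply. At
a vertex entered along an arc it is possible by~\eqref{eq:cons}. At a vertex entered
backwards along a piece it is possible because (R2) does not apply. The first
repeated node closes a cycle. This cycle contains a vertex of $G$, and so it has a
forward edge.
\end{proof}

Rule (R3) subtracts a circulation in $J$. It therefore preserves~\eqref{eq:cons} and
the open amount of each terminal. No rule ever increases an entry of $r$.

\paragraph{Running Time.} After (R1) extends a piece of terminal $i$ at $v$, all
open pieces of $i$ start strictly before $v$ in the topological order, and this
stays true. After (R2) is applied at $v$, no open piece starts at $v$ again, because
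$r(\delta^+(v))=0$. So each terminal is extended at most once at each vertex, and
(R2) is applied at most once at each vertex. Each extension creates polynomially
many pieces, and each use of (R3) removes an edge of $J$. All amounts are multiples
of one over a common denominator of the input. Thus the algorithm runs in polynomial
time.

\medskip
\noindent{\bf Analysis.} Let $\ell_a$ be the total amount of the final pieces that
contain arc $a$, not counting their trunks.

\begin{lemma}\label{lem:pieces}
We have $\ell_a\le Q+D$ for every arc $a$. The number of split terminals is at most
the number of supplies.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general} from Lemma~\ref{lem:pieces}]
The final pieces and the supplies both add up to $W$, so every supply is used in
full. Hence the load of the routing is $y=z+\ell$, and
\[
y-x=\big(z-(x-\rho)\big)+(\ell-\rho).
\]
By~\eqref{eq:thin}, $0\le\rho_a<Q$. With~\eqref{eq:z} and the lemma, this gives
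$\|y-x\|_\infty\le Q+(Q+D)=9D$. At most $W/Q+1$ terminals are split.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pieces}]
Let $a$ enter $v$. Only a terminal that is extended at $v$ can have a piece through
$a$, and recall that it is extended there only once. Suppose this happens to
terminal $i$ by (R1), and that it draws $\beta_i$ from the arcs entering $v$. The
pieces of $i$ that are attached by the end of this step avoid $a$, and its open
amount is now exactly $\beta_i$. So $i$ contributes at most $\beta_i$ to $\ell_a$.
Since $r$ never increases, $\sum_i\beta_i\le\rho(\delta^-(v))<Q$. At most one
further terminal is extended at $v$ by (R2), and it contributes at most $D$.

For the second statement, consider the first extension that gives a terminal an
attached piece. An extension by (R2) exhausts all supplies at its vertex,
by~\eqref{eq:cons}. So if this step exhausts no supply, it is a use of (R1) that
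draws the entire demand of the terminal from one supply, and the terminal is not
split. Thus each split terminal exhausts a supply, and no supply is exhausted twice.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Rounding with Two-sided Bounds}
\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Apply Theorem~\ref{thm:surface} and fix the paths of the terminals that are not
split. If $g=0$ we are done. Otherwise, the load of the remaining terminals is a
flow for these terminals, and their total demand is $W\le8gD$.

While $W>4D$, apply Theorem~\ref{thm:general} to this flow, with the same $D$, and
again fix the terminals that are not split. The remaining demand drops to at most
$W/4+D\le W/2$. So there are at most
$\lceil\log_2(2g)\rceil\le1+\lceil\log_2(g+1)\rceil$ rounds, each with error at most
$9D$.

Once $W\le4D$, send each remaining terminal along any one of its paths. These
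terminals put a load between $0$ and $4D$ on each arc, both before and after this
step. The total error is at most
\[
2D+9D\big(1+\lceil\log_2(g+1)\rceil\big)+4D=\alpha(g)D .
\]
No step leaves the support of $x$.
\end{proof}

\subsection{Rounding with Costs}
The following argument is the reduction of~\cite{STVZ26}, which we include for
completeness.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Write $E=\alpha(g)D$. By linear programming, find a flow $x^*$ of least cost among
the flows $x'$ with $\|x'-x\|_\infty\le E$. Apply part (i) to $x^*$, and let $y$ be
the resulting load. Then $\|y-x\|_\infty\le2E$.

Consider the constraints that are tight at $x^*$. If $x^*_a=x_a+E$, then
$y_a\ge x_a$. If $x^*_a=x_a-E$, then $y_a\le x_a$. If $x^*_a=0$, then
$y_a=0\le x_a$. As $x-y$ is a circulation, $x^*+\theta(x-y)$ is feasible for small
$\theta>0$. The optimality of $x^*$ gives $\langle c,x-y\rangle\ge0$.
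\end{proof}

\begin{corollary}
In the setting of Theorem~\ref{thm:main}, $x$ is a convex combination of the loads
of unsplittable routings with error at most $2\alpha(g)D$.
\end{corollary}
\begin{proof}
There are finitely many such routings. If $x$ were outside the convex hull of their
loads, some rational $c$ would make each of them more expensive than $x$,
contradicting Theorem~\ref{thm:main}(ii).
\end{proof}

\subsection{Capacitated Networks and Several Sources}
\begin{corollary}
Let $G$ be any digraph embedded in a surface of Euler genus $g$, with capacities $u$
and nonnegative costs, and suppose that some flow respects the capacities. One can
find in polynomial time an unsplittable routing with $y_a\le u_a+2\alpha(g)D$ for
all $a$ that costs no more than any such flow.
\end{corollary}
\begin{proof}
Compute a minimum cost flow and cancel its directed cycles. Apply
Theorem~\ref{thm:main}(ii) to the support of this flow.
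\end{proof}

So when all capacities are at least $2\alpha(g)D/\epsilon$, we get at most the
optimal cost with congestion at most $1+\epsilon$.

\begin{corollary}
Suppose that an acyclic network embedded with Euler genus $g$ has $h\ge 1$ sources,
and that $x$ serves the terminals from these sources. One can find in polynomial
time one path for each terminal, from one of the sources, so that the cost does not
increase and each arc load and each source's output changes by $O(D\log(g+h+1))$.
\end{corollary}
\begin{proof}
Add a new source with an arc of cost zero to each old source, carrying the output of
that source. Each new arc can be drawn over a handle of its own, so the Euler genus
becomes at most $g+2h$. Apply Theorem~\ref{thm:main}(ii).
\end{proof}

\appendix
\section{Useful Facts about Surfaces}
The first fact is the non-crossing decomposition used for planar graphs
in~\cite{TVZ24}. Its construction is local, so it works on any surface. We assume
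that $G$ has been prepared and thickened as at the start of \S\ref{sec:surface}.

\begin{fact}\label{fact:paths}
One can compute in polynomial time a routing with load $x$ and $O(|A|)$ paths, and a
drawing of these paths as simple curves that meet only at common endpoints. Each
curve stays in the discs and strips of its path and crosses these strips lengthwise.
\end{fact}
\begin{proof}
View the strip of arc $a$ as a rectangle of width $x_a$, ruled by lines parallel to
the arc. Consider a vertex $v$ that is neither $s$ nor a terminal. The strips meet
the boundary of its disc in incoming and outgoing segments of equal total length.
Among the segments that are not yet used up, some incoming one and some outgoing one
are consecutive around the disc. Join their facing ends by a ruled band inside the
disc, whose width is the smaller of the two remaining lengths. The band cuts off a
part of the disc that contains no unused segment, so we can continue without
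crossings. Each band uses up a segment, so there are at most $\deg(v)$ bands at $v$.

Start at any point of a segment leaving $s$ and follow the lines. Call the point
\emph{exceptional} if its line reaches a side of a strip or band. Distinct lines
stay distinct until they reach a side, so each side is the first one reached for at
most one starting point. Thus there are $O(|A|)$ exceptional points. They cut the
segments at $s$ into $O(|A|)$ open intervals. All lines from one interval follow the
same path of $G$, and this path ends at a terminal because $G$ is acyclic. Give the
path a weight equal to the length of the interval.

All but finitely many lines of any strip can be traced back to $s$, and the gluing
preserves widths. So the load of this routing is $x$. Draw each path as the middle
line of its interval, joined radially to the centres of the discs of $s$ and of its
terminal.
\end{proof}

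\begin{fact}\label{fact:euler}
Let a connected graph with $n'$ vertices and $p\ge1$ edges be drawn without
crossings on a closed connected surface of Euler genus $g$, and let it have $f$
regions. Then $n'-p+f\ge2-g$, and at most $g$ regions are not open discs.
\end{fact}
\begin{proof}
Each region $R$ is homeomorphic to the interior of a compact connected surface with
$b_R\ge1$ boundary circles. Its Euler characteristic $\chi(R)$ is $1$ if $R$ is a
disc, and at most $0$ otherwise. Euler's formula reads
$n'-p+\sum_R\chi(R)=2-g$, which gives the first statement.

Now replace each region $R$ by $b_R$ discs. This gives a closed connected surface,
whose Euler characteristic $2-g+\sum_R(b_R-\chi(R))$ is at most $2$. A disc
contributes $0$ to the sum and any other region contributes at least $1$, which
gives the second statement.
\end{proof}

Finally, the regions of $H$ can be computed in polynomial time. The signed rotation
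system describes $\Sigma$ as a union of vertex discs, strips and face discs. We keep
this description when arcs of zero flow are deleted, and draw the new leaves inside
the faces. The curves cut these cells into polynomially many polygons. Gluing the
polygons along those sides that are not part of a curve yields the regions.
Counting cells gives the Euler characteristic of each region, and hence tells
whether it is a disc. Propagating an orientation from polygon to polygon gives the
signs $\eps$.

\end{document}
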